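\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
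\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of superdiffusive homogenisation\\ beyond the Marcus regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W_n$ be the normalised Birkhoff sum process of a superdiffusive nonuniformly hyperbolic map, such as a billiard with flat cusps. Chevyrev, Korepanov and Melbourne proved that the solutions of
\[
dX_n=A(X_n)\,dt+B(X_n)\,dW_n
\]
converge weakly to the solution of an equation driven by a decorated $\alpha$-stable L\'evy process, in a $q$-variation topology for every $q>\alpha$.

We give a short proof of this theorem in its full generality. A counting argument shows that each lap of the Young tower is a single excursion, up to a negligible error. One martingale estimate shows that the short laps are small in $p$-variation. What remains is a Poisson limit for finitely many long laps. No limit theorem for the first return map and no separate tightness argument are required.
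\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A slow variable forced by fast chaotic dynamics is often described in the limit by a stochastic differential equation. If the fast dynamics mixes quickly, the noise is Brownian; see for example~\cite{MS11,KM16}. If it mixes slowly, the noise can be an $\alpha$-stable L\'evy process, whose jumps are built up during long excursions of the fast variable. The limiting equation then depends on the shape of these excursions.

\subsection{Fast-slow systems with decorated limits}

Equations of Marcus type were obtained by Gottwald and Melbourne~\cite{GM13} for exact noise, and by Chevyrev, Friz, Korepanov and Melbourne~\cite{CFKM20} for drivers converging in the $\cM_1$ topology. In billiards with flat cusps~\cite{JZ18,JPZ20,MV20}, the excursions of a vector-valued observable are typically curved. Freitas \emph{et al.}~\cite{FFMT} described the limit of the driver as a L\'evy process with a curve attached to each jump.

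Chevyrev, Korepanov and Melbourne~\cite{CKM}, extending a construction from~\cite{CF19}, gave a meaning to equations driven by such decorated processes. Their main result~\cite[Theorem~3.6]{CKM} is the corresponding homogenisation theorem in the Chernov-Markarian-Zhang framework~\cite{Markarian04,CZ05}. It appears below as Theorem~\ref{thm:X}, and our purpose is to simplify its proof.

\subsection{The two proofs compared}

There are three dynamical systems in the problem: the fast map $T$, a first return map $f=T^R$, and a further return map $F=f^\tau=T^\varphi$ with a Gibbs-Markov quotient. The hypotheses on tails and excursions concern $f$, whereas the strong independence properties belong to $F$.

The proof in~\cite{CKM} starts with a $\cJ_1$ limit theorem for $f$. This uses exponential decay of correlations~\cite{Young98}, the criteria of~\cite{PS20,TK10}, and a lengthy estimate for small values. The limit theorem is transported to $T$ using~\cite{FFMT,Zweimuller07}. Tightness in $p$-variation is a second argument: the tail of $\varphi$ is recovered from the stable law through~\cite{MV20} and Gou\"ezel's converse theorem~\cite{Gouezel10}, after which two theorems of~\cite{CFKM20} apply. Convergence and tightness are then joined by interpolation and an extension of the continuous mapping theorem.

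We need none of these steps. Instead, we remove $f$ from the problem before proving any limit theorem. Call the stretch of orbit between consecutive iterates of $F$ a \emph{lap}. Counting pairs of long excursions inside a lap gives both the tail of $\varphi$ and the shape of a lap (Lemma~\ref{lem:lap}). Next, we replace each long lap by its limiting shape and all other laps by a constant drift. The error is estimated once, directly in $p$-variation. The modified path depends continuously on finitely many Poisson-like points, so the change of time scale and the decorations are handled in finite dimensions. The driver therefore converges in the $p$-variation topology itself (Theorem~\ref{thm:W}), and the ordinary continuous mapping theorem applies.

Besides textbook material, three results are quoted: a mixing estimate for Gibbs-Markov maps~\eqref{eq:GM}, the Pisier-Xu inequality~\eqref{eq:PX}, and Young's inequality~\eqref{eq:Young}. From~\cite{CKM} we take the setting and the definitions. The new proof does not use mixing of $T$ or $f$, and it allows the drift $A$ to be merely bounded and Lipschitz.

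\subsection{Origins of the ingredients}

That a long lap is dominated by one excursion is an idea from the billiards literature; see Sz\'asz and Varj\'u~\cite{SV07} and Chernov and Zhang~\cite{CZ08}. B\'alint and Kom\'alovics~\cite{BK25} use it to compare the tails of $R$ and $\varphi$ up to constants. Lemma~\ref{lem:lap} is a version with exact asymptotics and with control of the path. Melbourne and Varandas~\cite{MV20} also pass to $F$, but take a stable law for $f$ as their input.

Separating large and small jumps is the classical route to stable limits~\cite{DR78,TK10}. Combining Gordin's decomposition~\cite{Gordin69} with~\cite{PX88}, and splitting the $p$-variation at return times, are techniques used for tightness in~\cite{CFKM20} and~\cite[Section~7]{CKM}. Approximation by cylinder functions is used as in~\cite{Young98}. Formula~\eqref{eq:alpha} for the metric is in~\cite[Lemma~8.13]{CKM} for the uniform norm and in Becherer, Friz and Sun~\cite[Section~2.1]{BFS26} for $p$-variation. The stability argument in Section~\ref{sec:paths-pf} is the usual one for Young equations~\cite{Lyons94,LCL07}.

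\vspace{1ex}
Section~\ref{sec:paths} describes the path space, and Section~\ref{sec:setup} contains the hypotheses and main results. Section~\ref{sec:GM} gives two estimates for Gibbs-Markov maps, and Section~\ref{sec:lap} analyses a single lap. Convergence of the driver is proved in Section~\ref{sec:W}. The deterministic statements of Section~\ref{sec:paths} are proved in Section~\ref{sec:paths-pf}.

\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$. The integer part of $s$ is $[s]$, the $L^p$ norm is $|\cdot|_p$, and $L^{\alpha+}=\bigcup_{q>\alpha}L^q$.

\section{Decorated paths and \texorpdfstring{$p$}{p}-variation}
\label{sec:paths}

This section collects the deterministic facts that we need. Throughout, $p>1$.

\subsection{\texorpdfstring{$p$}{p}-variation}

For $K\subset\R$ and $h:K\to\R^d$, let
\[
|h|_{p\var;K}=\sup\Big(\sum_j|h(t_j)-h(t_{j-1})|^p\Big)^{1/p},
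\]
the supremum being over finite increasing sequences in $K$. We omit $K$ when it is the whole domain. If $K=[a,b]$, set $\|h\|_{p\var}=|h(a)|+|h|_{p\var}$. Directly from the definition,
\begin{equation}\label{eq:interp}
|h|_{p\var}^p\le(2|h|_\infty)^{p-1}|h|_{1\var}.
\end{equation}

\begin{prop}\label{prop:split}
Let $h:[a,b]\to\R^d$ and let $K\subset[a,b]$ be a closed set containing $a$ and $b$. Let $I_j$ be the closures of the components of $[a,b]\setminus K$. Then
\[
|h|_{p\var}^p\le3^{p-1}\Big(|h|^p_{p\var;K}+\sum_j|h|^p_{p\var;I_j}\Big).
\]
\end{prop}

\subsection{Decorated paths}

\begin{defn}
A \emph{parametrised path} is a pair $\psi=(\theta,x)$ of functions on a compact interval $J$, where the \emph{clock} $\theta:J\to[0,1]$ is a continuous nondecreasing surjection and $x:J\to\R^d$ is c\`adl\`ag. For two such paths of finite $p$-variation, set
\begin{equation}\label{eq:alpha}
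\alpha_{p\var}(\psi_1,\psi_2)=\inf_\rho\max\big\{|\theta_1\circ\rho-\theta_2|_\infty,\ \|x_1\circ\rho-x_2\|_{p\var}\big\},
\end{equation}
where $\rho$ ranges over the increasing homeomorphisms $J_2\to J_1$.
\end{defn}

This is a pseudometric, and it is nonincreasing in $p$. The \emph{trivial lift} of a c\`adl\`ag function $h$ on $[0,1]$ is $\iota h(u)=(u\wedge1,h(u\wedge1))$, $u\in[0,2]$. Clearly
\begin{equation}\label{eq:lift}
\alpha_{p\var}(\iota h_1,\iota h_2)\le\|h_1-h_2\|_{p\var}.
\end{equation}

Let us check that~\eqref{eq:alpha} is the metric used in~\cite{CKM}. There, a decorated path $\phi$ carries an excursion $\phi(t_j):[0,1]\to\R^d$ at each of countably many times $t_j\in[0,1]$. Its $\delta$-extension $\phi^\delta$ is the path on $[0,1+\delta]$ obtained by opening the $t_j$ into intervals $I_j$, whose lengths are fixed proportions of $\delta$, and traversing $\phi(t_j)$ on $I_j$. If there are no $t_j$, a pause is appended at the end, as in $\iota h$. The distance in~\cite[Section~2.2]{CKM} is
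\begin{equation}\label{eq:CKM}
\lim_{\delta\to0}\ \inf_\rho\max\big\{|\rho-\id|_\infty,\ \|\phi_1^\delta\circ\rho-\phi_2^\delta\|_{p\var}\big\}.
\end{equation}
Let $\theta^\delta:[0,1+\delta]\to[0,1]$ collapse the inserted intervals. Since $|\theta^\delta-\id|_\infty\le\delta$, the infimum in~\eqref{eq:CKM} is within $2\delta$ of the distance~\eqref{eq:alpha} between the pairs $(\theta_i^\delta,\phi_i^\delta)$. That distance does not depend on $\delta$, because changing $\delta$ composes each pair with a homeomorphism. Hence $\phi\mapsto(\theta^1,\phi^1)$ embeds the space $\DD^{p\var}$ of~\cite{CKM} isometrically, and weak convergence in $\DD^{p\var}$ may be proved using~\eqref{eq:alpha}.

Inserting pauses into a path of bounded variation has no effect:

\begin{prop}\label{prop:pause}
Let $\psi$ be a continuous parametrised path of bounded variation on $J$, and let $\sigma:J'\to J$ be a continuous nondecreasing surjection. Then $\alpha_{p\var}(\psi,\psi\circ\sigma)=0$.
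\end{prop}

\subsection{Differential equations}
\label{sec:DEs}

Let $1<p<\gamma<2$ and $\xi\in\R^m$. Suppose that $A:\R^m\to\R^m$ is bounded and Lipschitz. Suppose that $B:\R^m\to\R^{m\times d}$ is $C^\gamma$, meaning that $B$ and $DB$ are bounded and $DB$ is $(\gamma-1)$-H\"older. Given $\psi=(\theta,x)$ of finite $p$-variation on $J=[a,b]$, consider the equation
\begin{equation}\label{eq:ODE}
X(u)=\xi+\int_a^uA(X(s^-))\,d\theta(s)+\int_a^uB(X(s^-))\,dx(s)
\end{equation}
for a c\`adl\`ag function $X$ of finite $p$-variation, with Young integrals. We call $\cS(\psi)=(\theta,X)$ the \emph{solution} of $dX=A(X)\,dt+B(X)\,d\psi$. For decorated paths, this is the definition in~\cite[Section~2.3]{CKM}.

Only two kinds of drivers occur below. For the trivial lift of a step function, \eqref{eq:ODE} is an ordinary differential equation interrupted by finitely many explicit jumps. For continuous $\psi$, a solution exists by the Peano theorem for Young equations~\cite[Chapter~1]{LCL07}, and it is unique by~\eqref{eq:stab}.

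\begin{thm}\label{thm:S}
Suppose that $\alpha_{p\var}(\psi_n,\psi)\to0$ and that $\psi$ is continuous. Then the solutions satisfy $\alpha_{p\var}(\cS(\psi_n),\cS(\psi))\to0$.
\end{thm}

\section{Setup and main results}
\label{sec:setup}

\subsection{Assumptions}
\label{sec:ass}

Let $T$ be an ergodic measure-preserving map of a compact metric space $\Lambda$ with Borel probability measure $\mu_\Lambda$. Let $v:\Lambda\to\R^d$ be H\"older with mean zero, and write $v_k=\sum_{0\le j<k}v\circ T^j$. Fix a set $\Sigma\subset\Lambda$ of positive measure, with first return time $R$, first return map $f=T^R$, and normalised restricted measure $\mu$. Set $\bar R=\int R\,d\mu$. Below, $\alpha\in(1,2)$ and $\eta,\lambda\in(0,1)$ are constants, $\ell$ is slowly varying, and $b_n\to\infty$ satisfies $b_n^\alpha\sim n\ell(b_n)$. In particular, $b_n=n^{1/\alpha+o(1)}$.

\paragraph{Return times.}
There is a partition $\Sigma=\Sigma_0\cup\dots\cup\Sigma_e$, and there are $c_1,\dots,c_e>0$ with sum~$1$, such that as $t\to\infty$,
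\begin{equation}\label{eq:rv}
\mu(R\bone_{\Sigma_i}>t)\sim c_i\ell(t)t^{-\alpha}\quad(1\le i\le e),
\qquad
\mu(R\bone_{\Sigma_0}>t)\ll t^{-\alpha-\eta}.
\end{equation}
Long excursions do not cluster, in the sense that
\begin{equation}\label{eq:D}
\mu(R>b_n,\ R\circ f^j>b_n)\ll n^{-1-\eta}\quad\text{uniformly in $1\le j\le n$.}
\end{equation}

\paragraph{Excursions.}
There are continuous \emph{profiles} $P_i:[0,1]\to\R^d$ with $P_i(0)=0$ such that
\begin{equation}\label{eq:P}
\max_{0\le k<R}|v_{k+1}-RP_i(k/R)|\ll R^{1-\eta}\quad\text{on $\Sigma_i$, $1\le i\le e$.}
\end{equation}

\paragraph{The tower.}
The map $f$ is modelled by a Young tower with exponential tails. We use the following features of this structure. There are a set $Y\subset\Sigma$ and a return map $F=f^\tau:Y\to Y$, preserving an ergodic probability measure $\mu_Y$, such that $\mu_Y(\tau>k)$ decays exponentially. With $\bar\tau=\int\tau\,d\mu_Y$,
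\begin{equation}\label{eq:tower}
\int_Y\sum_{0\le j<\tau}g\circ f^j\,d\mu_Y=\bar\tau\int_\Sigma g\,d\mu\quad\text{for all $g\in L^1(\Sigma)$.}
\end{equation}
The map $F$ has a full-branch Gibbs-Markov quotient, whose partition lifts to a partition $\cY$ of $Y$. A function is \emph{piecewise constant} if it is constant on the elements of $\cY$, and a \emph{$k$-cylinder} is an element of $\bigvee_{0\le j<k}F^{-j}\cY$. The return time $\tau$ is piecewise constant. The functions $R$ and $\bone_{\Sigma_i}$ are constant on each set $f^jY'$ with $Y'\in\cY$ and $0\le j<\tau|_{Y'}$.

Define $\varphi=\sum_{0\le j<\tau}R\circ f^j$ and $V=v_\varphi$ on $Y$. Then $F=T^\varphi$, and $\varphi$ is piecewise constant with mean $\bar\varphi=\bar\tau\bar R$. The only regularity that we use, apart from boundedness of $v$, is that
\begin{equation}\label{eq:reg}
|V(F^ky)-V(F^ky')|\ll\lambda^k\varphi(F^ky)\quad\text{for $y,y'$ in the same $(2k+1)$-cylinder, $k\ge0$.}
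\end{equation}

\begin{rmk}
All of this holds in the setting of~\cite[Sections~3.1 and~4]{CKM}. Only~\eqref{eq:reg} needs comment, since the regularity conditions there are given by reference to~\cite{Young98}. Young's conditions on stable and unstable leaves show that, for $y,y'$ as in~\eqref{eq:reg} and $j<\tau(F^ky)$, the distance between $f^jF^ky$ and $f^jF^ky'$ is exponentially small in $k$. H\"older continuity of $v$ enters~\cite{CKM} as the bound $|v_R(x)-v_R(x')|\ll R(x)d(x,x')^\eta$ on the sets $f^jY'$; see~\cite[Lemma~4.5 and Remark~4.7]{CKM}. As there, we regard this bound as part of the framework. Summing it over $j<\tau(F^ky)$ gives~\eqref{eq:reg}.
\end{rmk}

\subsection{The limiting process}
\label{sec:L}

Let $\{(t_j,r_j,i_j)\}$ be a Poisson process on $[0,1]\times(0,\infty)\times\{1,\dots,e\}$ with intensity
\[
\Pi(dt,dr,\{i\})=\bar R^{-1}c_i\,\alpha r^{-\alpha-1}\,dt\,dr.
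\]
Let $\omega_1,\dots,\omega_e$ be the coordinate vectors of $\R^e$. Define $L^\eps(t)$ to be $\sum_{t_j\le t,\,r_j>\eps}r_j\omega_{i_j}$ minus its mean. Then $L_\alpha=\lim_{\eps\to0}L^\eps$ is the L\'evy-It\^o representation of the centred $\alpha$-stable process in~\cite[Section~3.2]{CKM}. Let $\Gamma$ be the $d\times e$ matrix with $\Gamma\omega_i=P_i(1)$. Then
\begin{equation}\label{eq:a}
\Gamma L^\eps(t)=\sum_{t_j\le t,\ r_j>\eps}r_jP_{i_j}(1)-a^\eps t,
\qquad
a^\eps=\frac{\alpha\,\eps^{1-\alpha}}{(\alpha-1)\bar R}\sum_{i=1}^ec_iP_i(1).
\end{equation}

The \emph{decorated L\'evy process} $L_\alpha^P$ is $\Gamma L_\alpha$ with the curve $r_jP_{i_j}$ inserted at time $t_j$. As a parametrised path $(\theta,x)$ on $[0,2]$, its clock collapses an interval $I_j$ to each $t_j$. Identifying $I_j$ affinely with $\{0\le s\le1\}$, we have
\begin{equation}\label{eq:LP}
x=\Gamma L_\alpha(t_j^-)+r_jP_{i_j}(s)\quad\text{on $I_j$},
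\qquad
x=\Gamma L_\alpha\circ\theta\quad\text{off $\textstyle\bigcup_jI_j$}.
\end{equation}

\subsection{Main results}

Define $W_n(t)=b_n^{-1}v_{[nt]}$ for $t\in[0,1]$. We regard $W_n$ as a process on $(\Lambda,\nu)$, where $\nu$ is $\mu_\Lambda$ or any probability measure absolutely continuous with respect to it.

\begin{thm}\label{thm:W}
Let $p>\alpha$. Almost surely, the parametrised path $L_\alpha^P$ is continuous and has finite $p$-variation. Moreover, $\iota W_n$ converges weakly to $L_\alpha^P$ in the $\alpha_{p\var}$ topology.
\end{thm}

This is proved in Sections~\ref{sec:GM} to~\ref{sec:W}. The homogenisation theorem follows at once.

\begin{thm}[{\cite[Theorem~3.6]{CKM}}]\label{thm:X}
Let $A$ be bounded and Lipschitz, let $B$ be $C^\gamma$ for some $\gamma>\alpha$, and let $\xi\in\R^m$. Let $X_n$ and $X$ be the solutions, started at $\xi$, of
\[
dX_n=A(X_n)\,dt+B(X_n)\,d(\iota W_n),
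\qquad
dX=A(X)\,dt+B(X)\,dL_\alpha^P.
\]
Then $X_n$ converges weakly to $X$ in the $\alpha_{q\var}$ topology for every $q>\alpha$.
\end{thm}

\begin{proof}
We may assume that $\gamma<2$. Choose $p$ with $\alpha<p<\min\{q,\gamma\}$. By Theorems~\ref{thm:W} and~\ref{thm:S}, $L_\alpha^P$ is almost surely a continuity point of $\cS$. The continuous mapping theorem shows that $\cS(\iota W_n)$ converges weakly to $\cS(L_\alpha^P)$ for $\alpha_{p\var}$. Finally, $\alpha_{q\var}\le\alpha_{p\var}$.
\end{proof}

\section{Two estimates for Gibbs-Markov maps}
\label{sec:GM}

In this section, integrals are with respect to $\mu_Y$. Let $\cF_k$ be the $\sigma$-algebra generated by the $k$-cylinders, and let $\cF_\infty$ be generated by all cylinders. We identify $\cF_\infty$-measurable functions with functions on the Gibbs-Markov quotient. The transfer operator $\cL$ acts on these by $\int\cL g\cdot h=\int g\cdot h\circ F$, and has norm one on every $L^p$. Increasing $\lambda<1$ if necessary, we have
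\begin{equation}\label{eq:GM}
\Big|\cL^{k+j}g-\int g\Big|_\infty\ll\lambda^j|g|_1\quad\text{for all $k\ge1$, $j\ge0$ and $\cF_k$-measurable $g\in L^1$.}
\end{equation}
This is the standard exponential $\psi$-mixing property~\cite[Section~1]{AD01}: by bounded distortion the Lipschitz norm of $\cL^kg$ is $O(|g|_1)$, and $\cL$ has a spectral gap on Lipschitz functions.

Fix $p\in(1,2)$. Pisier and Xu~\cite[Theorem~2.1]{PX88} proved that every martingale $M=(M_0,\dots,M_n)$ in $\R^d$ satisfies
\begin{equation}\label{eq:PX}
\E|M|_{p\var}^p\le C_{p,d}\sum_{j=1}^n\E|M_j-M_{j-1}|^p.
\end{equation}
For $g:Y\to\R^d$, let $\cV_ng$ be the $p$-variation of the sequence $\big(\sum_{0\le i<j}g\circ F^i\big)_{0\le j\le n}$.

\begin{lemma}\label{lem:var}
If $g\in L^p$ is $\cF_k$-measurable and has mean zero, then $|\cV_ng|_p\ll k\,n^{1/p}|g|_p$, uniformly in $g$, $k$ and $n$.
\end{lemma}

\begin{proof}
Let $\chi=\sum_{j\ge1}\cL^jg$. Bounding the first $k$ terms by $|g|_p$ and the others by~\eqref{eq:GM}, we get $|\chi|_p\ll k|g|_p$. Write $g=g'+\chi\circ F-\chi$. Then $\cL g'=0$, so $g'\circ F^{n-1},\dots,g'\circ F,g'$ are martingale differences. Reversing time does not change $p$-variation, so~\eqref{eq:PX} gives $|\cV_ng'|_p\ll n^{1/p}|g'|_p\ll kn^{1/p}|g|_p$. The coboundary obeys the same bound, because $(\cV_n(\chi\circ F-\chi))^p\le2^p\sum_{j=0}^n|\chi|^p\circ F^j$.
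\end{proof}

\begin{lemma}\label{lem:Poisson}
Let $g_{n,j}:Y\to[0,1]$, $0\le j\le n$, be piecewise constant with $\max_j\int g_{n,j}=O(n^{-1})$. Then for every probability density $h\in L^1(Y)$,
\[
\int h\prod_{j=0}^n(1-g_{n,j}\circ F^j)=\exp\Big(-\sum_{j=0}^n\int g_{n,j}\Big)+o(1)\quad\text{as $n\to\infty$.}
\]
\end{lemma}

\begin{proof}
Write $g_j=g_{n,j}$ and $\pi_k=\prod_{k\le j\le n}(1-g_j\circ F^j)$. Then $1-\pi_k=\sum_{k\le j\le n}(g_j\circ F^j)\,\pi_{j+1}$. The $j$th term has the form $w\circ F^j$, where $w$ is $\cF_\infty$-measurable and $|w|_1\ll n^{-1}$. By~\eqref{eq:GM},
\begin{equation}\label{eq:cov}
|\Cov(g,\pi_k)|\ll n^{-1}|g|_1\quad\text{for all $\cF_k$-measurable $g$.}
\end{equation}
Taking $g=g_{k-1}\circ F^{k-1}$ gives $\int\pi_{k-1}=(1-\int g_{k-1})\int\pi_k+O(n^{-2})$. Iterating this proves the lemma for $h=1$.

It remains to show that $\Cov(h,\pi_0)\to0$. If $h$ is bounded and $\cF_k$-measurable, this follows from~\eqref{eq:cov} and $|\pi_0-\pi_k|_1\ll k/n$. In general, replace $h$ by $\E(h\,|\,\cF_\infty)$ and approximate in $L^1$.
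\end{proof}

\section{One excursion per lap}
\label{sec:lap}

Here we transfer the assumptions on return times and excursions from $f$ to $F$. The map $f$ is not needed afterwards.

By~\eqref{eq:P}, $|P_i(k/R)-P_i(k'/R)|\le|v|_\infty|k-k'|/R+O(R^{-\eta})$ on $\Sigma_i$. Since $R$ is unbounded on $\Sigma_i$ and $P_i$ is continuous, it follows that $\Lip P_i\le|v|_\infty$. Consequently,
\begin{equation}\label{eq:cone}
|rP_i(s/r)-r'P_i(s'/r')|\le|v|_\infty\big(|s-s'|+2|r-r'|\big)
\end{equation}
for $r,r'>0$, $s\in[0,r]$ and $s'\in[0,r']$.

Let $G=R^{1-\eta}+R\bone_{\Sigma_0}$. By~\eqref{eq:rv}, $G\in L^{\alpha+}(\Sigma)$. We now absorb $\Sigma_0$ into $\Sigma_1$, which does not alter the tail asymptotics. Then $\Sigma_1,\dots,\Sigma_e$ partition $\Sigma$, and by~\eqref{eq:P} and~\eqref{eq:cone},
\begin{equation}\label{eq:G}
\sup_{0\le s\le R}|v_{[s]}-RP_i(s/R)|\ll G\quad\text{on $\Sigma_i$.}
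\end{equation}

For $y\in Y$, let $y^*$ be the first of the points $f^jy$, $0\le j<\tau(y)$, at which $R$ is largest. Set $R^*(y)=R(y^*)$, and define the \emph{type} $\kappa(y)$ by $y^*\in\Sigma_{\kappa(y)}$. Both are piecewise constant. The deviation of a whole lap from the profile of its type is the random function
\[
Q(s)=v_{[s]}-\varphi P_\kappa(s/\varphi),\qquad0\le s\le\varphi.
\]

\begin{lemma}\label{lem:lap}
\begin{enumerate}[label=(\alph*)]
\item $\mu_Y(\varphi>t,\ \kappa=i)\sim\bar\tau c_i\ell(t)t^{-\alpha}$ as $t\to\infty$, for each $i$.
\item $|Q|_{p\var}\in L^p(Y)$ for all $p>\alpha$ sufficiently close to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_t=\#\{0\le j<\tau:R\circ f^j>t\}$ and $u(t)=\int N_t\bone_{\{N_t\ge2\}}\,d\mu_Y$. A set with $N\ge2$ elements contains at least $N/2$ pairs, so for every $k\ge1$,
\[
N_t\bone_{\{N_t\ge2\}}\le\tau\bone_{\{\tau>k\}}+2\sum_{0\le j<\tau}\ \sum_{l=1}^k\bone_{\{R>t,\ R\circ f^l>t\}}\circ f^j.
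\]
Take $t=b_n$ and $k=[n^{\eta/2}]$, and integrate using~\eqref{eq:tower} and~\eqref{eq:D}. This gives $u(b_n)\ll n^{-1-\eta/2}$. Since $u$ is nonincreasing and $b_n=n^{1/\alpha+o(1)}$, there exists $\alpha'>\alpha$ such that $u(t)\ll t^{-\alpha'}$.

Let $R^{**}$ be the second largest of the numbers $R\circ f^j$, $0\le j<\tau$, counted with multiplicity, with $R^{**}=0$ if $\tau=1$. Then $\mu_Y(R^{**}>t)\le u(t)$, so $R^{**}\in L^{\alpha+}$. Since $0\le\varphi-R^*\le\tau R^{**}$ and $\tau$ has moments of all orders,
\begin{equation}\label{eq:rest}
R':=\varphi-R^*\in L^{\alpha+}(Y).
\end{equation}

\noindent(a)
The functions $\bone_{\{R^*>t,\,\kappa=i\}}$ and $\sum_{j<\tau}\bone_{\{R>t\}\cap\Sigma_i}\circ f^j$ agree where $N_t\le1$, and differ by at most $N_t$ elsewhere. Hence
\[
\mu_Y(R^*>t,\ \kappa=i)=\bar\tau\mu(R\bone_{\Sigma_i}>t)+O(u(t))\sim\bar\tau c_i\ell(t)t^{-\alpha}.
\]
For $\delta\in(0,1)$,
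\[
\{R^*>t\}\subset\{\varphi>t\}\subset\{R^*>(1-\delta)t\}\cup\{R'>\delta t\}.
\]
The last set has measure $o(\ell(t)t^{-\alpha})$ by~\eqref{eq:rest}. Let $t\to\infty$ and then $\delta\to0$.

\vspace{1ex}
\noindent(b)
The excursion starting at $y^*$ occupies a subinterval $[k,k+R^*]$ of $[0,\varphi]$. Given $s\in[0,\varphi]$, let $s'$ be the point of $[0,R^*]$ nearest to $s-k$. Then $|s-s'|\le R'$, and the sum $v_{[s']}(y^*)$ is obtained from $v_{[s]}(y)$ by deleting at most $R'$ terms. By~\eqref{eq:cone} and~\eqref{eq:G},
\[
\sup_s|Q(s)|\ll R'+G(y^*).
\]
Now $G(y^*)^q\le\sum_{j<\tau}G^q(f^jy)$. So by~\eqref{eq:tower} and~\eqref{eq:rest}, $\sup_s|Q(s)|\in L^q(Y)$ for some $q>\alpha$. Also $|Q|_{1\var}\le2|v|_\infty\varphi$, and~\eqref{eq:interp} yields
\[
|Q|_{p\var}^p\ll\varphi\,\sup_s|Q(s)|^{p-1}.
\]
By (a), $\varphi\in L^r$ for all $r<\alpha$. By H\"older's inequality, the right-hand side is integrable provided that $1/\alpha+(p-1)/q<1$. This holds at $p=\alpha$, and hence for $p$ near $\alpha$.
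\end{proof}

\section{Proof of Theorem~\ref{thm:W}}
\label{sec:W}

Since $\alpha_{p\var}$ is nonincreasing in $p$, it is enough to treat $p\in(\alpha,2)$ as in Lemma~\ref{lem:lap}(b).

By~\eqref{eq:tower} and Kac's formula, $\int_Y\sum_{k<\varphi}g\circ T^k\,d\mu_Y=\bar\varphi\int_\Lambda g\,d\mu_\Lambda$ for $g\in L^1(\Lambda)$. In particular, $\int V\,d\mu_Y=0$. Give the set of pairs $(y,k_0)$, with $y\in Y$ and $0\le k_0<\varphi(y)$, the probability measure
\[
d\PP=\bar\varphi^{-1}\frac{d\nu}{d\mu_\Lambda}(T^{k_0}y)\;d(\mu_Y\times\text{counting}).
\]
Then $T^{k_0}y$ has law $\nu$, so we may take
\[
W_n(t)=b_n^{-1}\big(v_{[k_0+nt]}(y)-v_{k_0}(y)\big).
\]
The law of $y$ has a density $h\in L^1(Y)$. Hence $\PP(y\in E)\to0$ as $\mu_Y(E)\to0$.

Let $\varphi_j=\sum_{0\le i<j}\varphi\circ F^i$. We call $[\varphi_j,\varphi_{j+1}]$ the $j$th \emph{lap}. Note that $k_0+n<\varphi_{n+1}$. Given $\eps>0$ and $n$, a lap is \emph{long} if its length exceeds $\eps b_n$, and \emph{short} otherwise. Set $\varphi'=\varphi\bone_{\{\varphi\le\eps b_n\}}$ and, for large $n$,
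\[
a_n=\int(\varphi-\varphi')P_\kappa(1)\,d\mu_Y\Big/\int\varphi'\,d\mu_Y\in\R^d.
\]
By Lemma~\ref{lem:lap}(a) and Karamata's theorem, as $n\to\infty$ with $r,\eps>0$ fixed,
\begin{equation}\label{eq:Kar}
n\mu_Y(\varphi>rb_n,\ \kappa=i)\to\bar\tau c_ir^{-\alpha},
\qquad
\frac{na_n}{b_n}\to a^\eps,
\qquad
\frac{n|\varphi'|_p^p}{b_n^p}\to\frac{\bar\tau\alpha}{p-\alpha}\,\eps^{p-\alpha},
\end{equation}
where $a^\eps$ is defined in~\eqref{eq:a}. In particular, $a_n\to0$.

Let $w:[0,\infty)\to\R^d$ be the continuous path with $w(0)=0$ such that, on the $j$th lap,
\[
w(\varphi_j+s)-w(\varphi_j)=
\begin{cases}
\{\varphi P_\kappa(s/\varphi)\}\circ F^j&\text{if the lap is long,}\\
-a_ns&\text{if the lap is short.}
\end{cases}
\]
The truncated driver is
\[
W_n^\eps(t)=b_n^{-1}\big(w(k_0+nt)-w(k_0)\big).
\]
The truncated limit $L^{P,\eps}=(\theta,x^\eps)$ has the same clock as $L_\alpha^P=(\theta,x)$. It is defined by~\eqref{eq:LP} with $L_\alpha$ replaced by $L^\eps$ and $r_j$ replaced by $r_j\bone_{\{r_j>\eps\}}$. We prove three statements.

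\vspace{1ex}
\noindent\textbf{Step 1:}
$\lim_{\eps\to0}\limsup_{n\to\infty}\PP\big(\|W_n-W_n^\eps\|_{p\var}>\delta\big)=0$ for every $\delta>0$.

\vspace{1ex}
\noindent\textbf{Step 2:}
$\E\|x-x^\eps\|_{p\var}^p\ll\eps^{p-\alpha}$.

\vspace{1ex}
\noindent\textbf{Step 3:}
For each $\eps>0$, $\iota W_n^\eps$ converges weakly to $L^{P,\eps}$ in the $\alpha_{p\var}$ topology.

\vspace{1ex}
These imply the theorem. By Step~2, $\|x-x^\eps\|_{p\var}\to0$ almost surely along $\eps=2^{-k}$. Each $x^\eps$ is continuous and of bounded variation, so $x$ is continuous and of finite $p$-variation. This also shows that $L_\alpha^P$ is Borel measurable and separably valued, since Step~3 exhibits $L^{P,\eps}$ as a continuous function of finitely many Poisson points.

Now let $\Phi$ be a bounded function which is Lipschitz for $\alpha_{p\var}$. Compare the expectations of $\Phi$ at $\iota W_n$, $\iota W_n^\eps$, $L^{P,\eps}$ and $L_\alpha^P$ in turn, using~\eqref{eq:lift}. Letting $n\to\infty$ and then $\eps\to0$, we obtain $\E\Phi(\iota W_n)\to\E\Phi(L_\alpha^P)$, which is the required weak convergence.

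\subsection{Short laps}

\begin{proof}[Proof of Step 1]
Let $U(s)=v_{[s]}(y)-w(s)$ for $s\in[0,\varphi_{n+1}]$. Then $U$ depends only on $y$, and $\|W_n-W_n^\eps\|_{p\var}\le b_n^{-1}|U|_{p\var}$. By Markov's inequality and absolute continuity, it suffices to show that
\begin{equation}\label{eq:U}
\limsup_{n\to\infty}b_n^{-1}\int|U|_{p\var}\,d\mu_Y\ll\eps^{1-\alpha/p}.
\end{equation}
Take $n$ so large that $|a_n|\le1$. The implied constants below do not depend on $\eps$ or $n$.

On the $j$th lap,
\[
U(\varphi_j+s)-U(\varphi_j)=\Big\{Q(s)+\bone_{\{\varphi\le\eps b_n\}}\big(\varphi P_\kappa(s/\varphi)+a_ns\big)\Big\}\circ F^j.
\]
So the $p$-variation of $U$ on this lap is $O\big((|Q|_{p\var}+\varphi')\circ F^j\big)$. The increment across the lap is $(H+g)\circ F^j$, where
\[
H=Q(\varphi)=V-\varphi P_\kappa(1),\qquad g=(P_\kappa(1)+a_n)\varphi'.
\]
The choice of $a_n$ ensures that $\int(H+g)\,d\mu_Y=\int V\,d\mu_Y=0$. Hence $H+g=\tilde H+\tilde g$, where a tilde denotes subtraction of the mean. Apply Proposition~\ref{prop:split} with $K=\{\varphi_0,\dots,\varphi_{n+1}\}$. By Jensen's inequality and Lemma~\ref{lem:lap}(b),
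\[
\int|U|_{p\var}\,d\mu_Y\ll|\cV_{n+1}\tilde g|_1+|\cV_{n+1}\tilde H|_1+n^{1/p}(1+|\varphi'|_p).
\]

Since $g$ is piecewise constant, Lemma~\ref{lem:var} gives $|\cV_{n+1}\tilde g|_1\ll n^{1/p}|\varphi'|_p$.

Next, $|H|\le|Q|_{p\var}$, so $H\in L^p$. Let $H_k=\E_{\mu_Y}(\tilde H\circ F^k\,|\,\cF_{2k+1})$. Then $H_k$ has mean zero and $|H_k|_p\le|\tilde H|_p$. As $H-V$ is piecewise constant, \eqref{eq:reg} gives $|\tilde H\circ F^k-H_k|_1\ll\lambda^k$. By invariance of $\mu_Y$ and Lemma~\ref{lem:var},
\[
|\cV_{n+1}\tilde H|_1=|\cV_{n+1}(\tilde H\circ F^k)|_1
\le|\cV_{n+1}H_k|_p+(n+1)|\tilde H\circ F^k-H_k|_1
\ll kn^{1/p}+n\lambda^k.
\]

Taking $k=[(\log n)^2]$, we conclude that
\[
\int|U|_{p\var}\,d\mu_Y\ll n^{1/p}(\log n)^2+n^{1/p}|\varphi'|_p.
\]
The first term is $o(b_n)$ because $p>\alpha$. Hence~\eqref{eq:U} follows from the third limit in~\eqref{eq:Kar}.
\end{proof}

\subsection{Small jumps}

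\begin{proof}[Proof of Step 2]
Let $M=L_\alpha-L^\eps$. This is the martingale obtained by compensating the jumps with $r_j\le\eps$. Let $K$ be $[0,2]$ with the interiors of all the $I_j$ removed. On $K$, the function $x-x^\eps$ runs in chronological order through the values and left limits of $\Gamma M$. On $I_j$, its $p$-variation is at most $|v|_\infty r_j\bone_{\{r_j\le\eps\}}$. By Proposition~\ref{prop:split},
\[
\|x-x^\eps\|_{p\var}^p\ll|M|_{p\var}^p+\sum_{r_j\le\eps}r_j^p.
\]
The sum has mean $\int r^p\bone_{\{r\le\eps\}}\,d\Pi\ll\eps^{p-\alpha}$. By the Burkholder-Davis-Gundy inequality, and since $p<2$,
\[
\E|M(t)-M(s)|^p\ll\E\Big(\sum_{s<t_j\le t,\ r_j\le\eps}r_j^2\Big)^{p/2}
\le\E\sum_{s<t_j\le t,\ r_j\le\eps}r_j^p\ll(t-s)\eps^{p-\alpha}.
\]
Apply~\eqref{eq:PX} to $M$ sampled at the multiples of $2^{-k}$, and let $k\to\infty$. By right continuity and monotone convergence, $\E|M|_{p\var}^p\ll\eps^{p-\alpha}$. (This last bound goes back to Bretagnolle~\cite{Bretagnolle72}.)
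\end{proof}

\subsection{Long laps}

Both truncated paths alternate between straight segments and profiles, so they can be described by the same parameters. Consider data
\[
z=\big(a;\ (t_j,t_j',r_j,i_j)_{1\le j\le N}\big),\qquad0\le t_1\le t_1'\le\dots\le t_N\le t_N'\le1,
\]
where $N\ge0$, $a\in\R^d$, $r_j>0$ and $i_j\in\{1,\dots,e\}$. Define a continuous parametrised path $\Psi(z)=(\theta_z,x_z)$ on $[0,2N+1]$ as follows. The clock takes the values $0,t_1,t_1',\dots,t_N,t_N',1$ at the integers, and is affine in between. The path $x_z$ starts at $0$ and satisfies
\[
dx_z=-a\,d\theta_z\ \text{ on $[2j,2j+1]$},
\qquad
x_z(2j-1+s)=x_z(2j-1)+r_jP_{i_j}(s)\ \text{ for $s\in[0,1]$}.
\]
For fixed $N$ and $i_1,\dots,i_N$, the path $\Psi(z)$ is a linear combination of finitely many fixed Lipschitz functions, with coefficients continuous in $z$. Hence $\Psi$ is continuous for $\alpha_{p\var}$, including at data with $t_j=t_j'$.

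\begin{proof}[Proof of Step 3]
Let $\cN$ consist of the finitely many Poisson points with $r_j>\eps$. Almost surely their times are distinct and lie in $(0,1)$. List them in order of time, and let $z$ be the resulting data with $t_j'=t_j$ and $a=a^\eps$. By~\eqref{eq:a}, $L^{P,\eps}=\Psi(z)\circ\sigma$ for a continuous nondecreasing surjection $\sigma$, which pauses on the intervals belonging to the small jumps. By Proposition~\ref{prop:pause}, $\alpha_{p\var}(L^{P,\eps},\Psi(z))=0$.

Let $\cN_n$ be the point process on $S=[0,1]\times(\eps,\infty)\times\{1,\dots,e\}$ with a point
\[
\big(j\bar\varphi/n,\ b_n^{-1}\varphi\circ F^j,\ \kappa\circ F^j\big)
\]
for each long lap with $0\le j\le n/\bar\varphi$. By the first limit in~\eqref{eq:Kar} and $\bar\varphi=\bar\tau\bar R$, its mean measure under $\mu_Y$ converges weakly to $\Pi|_S$. Given a bounded continuous $u:S\to[0,\infty)$, apply Lemma~\ref{lem:Poisson} to
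\[
g_{n,j}=\bone_{\{\varphi>\eps b_n\}}\big(1-\exp\{-u(j\bar\varphi/n,\varphi/b_n,\kappa)\}\big)\quad\text{for $j\le n/\bar\varphi$,}
\]
with $g_{n,j}=0$ for larger $j$. We obtain
\[
\E\exp\Big(-\int u\,d\cN_n\Big)\to\exp\Big(-\int_S\big(1-\exp(-u)\big)\,d\Pi\Big).
\]
The right-hand side is the Laplace functional of $\cN$. Hence $\cN_n\to\cN$ in law as finite point measures~\cite[Chapter~4]{Kallenberg17}. As the limiting times are distinct, the time-ordered lists of points also converge in law.

In the time scale of $W_n^\eps$, the $j$th lap starts at $(\varphi_j-k_0)/n$ and ends at $(\varphi_{j+1}-k_0)/n$. By the ergodic theorem, almost surely
\begin{equation}\label{eq:erg}
\text{both of these times equal $j\bar\varphi/n+o(1)$, uniformly in $0\le j\le n$.}
\end{equation}
Laps with $j>n$ start after time $1$. The $\mu_Y$-probability that some long lap has $j\bar\varphi/n$ within $\delta$ of $\{0,1\}$ is $O(\delta+n^{-1})$, since $\eps$ is fixed. As $\delta$ is arbitrary, the following event has $\PP$-probability tending to one: the long laps recorded by $\cN_n$ lie inside $[0,1]$, and no other long lap meets $[0,1]$.

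On this event, let $z_n$ consist of $a=na_n/b_n$ together with the start times, end times, sizes $b_n^{-1}\varphi\circ F^j$ and types of these laps. Off the event, give $z_n$ any fixed value. On the event, $\Psi(z_n)=(\id,W_n^\eps)\circ\theta_{z_n}$. So Proposition~\ref{prop:pause} shows that $\Psi(z_n)$ and $\iota W_n^\eps$ are both at distance zero from $(\id,W_n^\eps)$.

Finally, $z_n\to z$ in law, by the convergence of $\cN_n$, by~\eqref{eq:erg} and by the second limit in~\eqref{eq:Kar}. Therefore $\Psi(z_n)\to\Psi(z)$ in law. This proves Step~3, and with it Theorem~\ref{thm:W}.
\end{proof}

\section{Proofs for the path space}
\label{sec:paths-pf}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Take a partition of $[a,b]$. An interval of the partition that misses $K$ lies in some $I_j$. Cut every other interval at its first and last points in $K$. The middle piece has endpoints in $K$, and each outer piece is degenerate or lies in some $I_j$. The pieces do not overlap, so the result follows from $|u_1+u_2+u_3|^p\le3^{p-1}\sum_i|u_i|^p$.
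\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pause}]
Let $\sigma_0:J'\to J$ be the increasing affine bijection. For $\delta\in(0,1)$, the map $\rho=(1-\delta)\sigma+\delta\sigma_0$ is an increasing homeomorphism. As $\delta\to0$, the difference $\psi\circ\rho-\psi\circ\sigma$ tends to zero uniformly and its $1$-variation stays bounded. Now use~\eqref{eq:interp}.
\end{proof}

For Theorem~\ref{thm:S} we use Young's inequality~\cite{Young36}, in the form for c\`adl\`ag paths~\cite[Section~2.2]{FZ18}. If $g$ and $x$ are c\`adl\`ag on $[a,b]$, of finite $r$- and $p$-variation respectively, and $1/p+1/r>1$, then
\begin{equation}\label{eq:Young}
\Big|\int_a^\cdot g(s^-)\,dx(s)\Big|_{p\var}\le C_{p,r}\|g\|_{r\var}\,|x|_{p\var}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $X$ solve~\eqref{eq:ODE} for the continuous driver $\psi=(\theta,x)$. Let $X'$ solve it for another driver $(\theta',x')$ on the same interval $J$. Set $Z=X'-X$ and $\Delta=|\theta'-\theta|_{p\var}+|x'-x|_{p\var}$. We claim that there are $C,\delta>0$, independent of $(\theta',x')$, such that
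\begin{equation}\label{eq:stab}
\|Z\|_{p\var}\le C\Delta\quad\text{whenever $\Delta\le\delta$.}
\end{equation}
The theorem follows from this. Indeed, equation~\eqref{eq:ODE} commutes with increasing homeomorphisms, so we may suppose that $\psi_n=(\theta_n,x_n)$ is defined on $J$, with $|\theta_n-\theta|_\infty\to0$ and $\|x_n-x\|_{p\var}\to0$. Clocks have $1$-variation one, so $|\theta_n-\theta|_{p\var}\to0$ by~\eqref{eq:interp}.

In proving the claim, implied constants depend only on $A$, $B$, $p$ and $\gamma$. Since $\psi$ is continuous, its $p$-variation on $[s,t]$ is continuous in $(s,t)$ \cite[Proposition~5.8]{FV10}. So $J$ splits into finitely many intervals on which $|\theta|_{p\var}+|x|_{p\var}\le\delta$. We work on one such interval $[s,t]$.

By~\eqref{eq:Young} with $r=p$, we have $|X'|_{p\var}\ll\delta(1+|X'|_{p\var})$. Thus $|X'|_{p\var}\le1$ if $\delta$ is small, and likewise $|X|_{p\var}\le1$. Now let $r=p/(\gamma-1)$, so that $r>p$ and $1/p+1/r>1$. Write
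\[
B(X')-B(X)=\Big(\int_0^1DB(X+uZ)\,du\Big)Z.
\]
The first factor has $\|\cdot\|_{r\var}\ll1$, because $DB$ is bounded and $(\gamma-1)$-H\"older. Hence $\|B(X')-B(X)\|_{r\var}\ll\|Z\|_{p\var}$. With integrands evaluated at left limits,
\[
dZ=(A(X')-A(X))\,d\theta+(B(X')-B(X))\,dx+A(X')\,d(\theta'-\theta)+B(X')\,d(x'-x).
\]
The first term has $1$-variation at most $(\Lip A)|Z|_\infty(\theta(t)-\theta(s))\ll\delta\|Z\|_{p\var}$. Applying~\eqref{eq:Young} to the other three terms gives
\[
|Z|_{p\var;[s,t]}\ll\delta\big(|Z(s)|+|Z|_{p\var;[s,t]}\big)+\Delta.
\]
For small $\delta$, it follows that $|Z|_{p\var;[s,t]}\ll|Z(s)|+\Delta$. Since $Z$ starts at zero, induction over the finitely many intervals proves~\eqref{eq:stab}.
\end{proof}

\end{document}
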